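\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand\Pr{{\mathbb P}}
\newcommand\E{{\mathbb E}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\om{\omega}
\newcommand\Om{\Omega}
\newcommand\La{\Lambda}
\newcommand\dd{\,{\rm d}}

\begin{document}
\title[A short proof of uniqueness for a random functional]
{A short proof of uniqueness of the minimizer for a random nonlocal
double-well functional in $d\le 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the functional formed by the squared $H^s$ Gagliardo seminorm, a
double-well potential and a random external field. Dirr and Orlandi proved that
for $d=2$, $s\in(\frac12,1)$ and for $d=1$, $s\in[\frac14,1)$ its minimizers in
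growing cubes converge almost surely to a limit which does not depend on the
exterior data. We give a short proof of their theorem in full, including the
critical cases. The martingale central limit theorem is replaced by the
differentiation of one polynomial and the Cauchy--Schwarz inequality.
\end{abstract}
\maketitle

\section{Introduction}

A material with two phases, long range interactions and frozen impurities can be
described by an order parameter $u:\R^d\to\R$, whose energy in a bounded region
$\La$ is
\begin{equation}\label{G}
G_1(u,\om,\La)=[u]_\La^2+\int_\La W(u(x))\dd x
-\theta\int_\La g_1(x,\om)u(x)\dd x ,
\end{equation}
where, for $s\in(0,1)$,
\begin{equation}\label{semi}
[u]_\La^2=\iint_{(\R^d\times\R^d)\setminus(\La^c\times\La^c)}
\frac{|u(x)-u(y)|^2}{|x-y|^{d+2s}}\dd x\dd y .
\end{equation}
The potential $W$ has wells at $\pm1$, and $g_1$ is a centered random field with
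independent values on the unit cells. For $\theta=0$ one selects a phase by
prescribing $u=1$ or $u=-1$ outside $\La$. Can the exterior data still select a
phase when $\theta>0$ and $\La$ is large?

Dirr and Orlandi \cite{DO} proved that they cannot if $d=2$, $s\in(\frac12,1)$
or $d=1$, $s\in[\frac14,1)$. In this range a change of the exterior data costs
an energy of order at most $|\La|^{1/2}$, which is the size of the fluctuations
of the field, as in the argument of Imry and Ma \cite{IM}. For $d=2$, and for
$d=1$, $s=\frac14$, the two orders coincide, so a comparison of exponents does
not decide the question. The purpose of this paper is to give a simpler proof of
the result of \cite{DO}, which is Theorem \ref{main} below.

The proof has three steps. We fix a large constant $K$ and take the largest
minimizer with exterior value $K$ and the smallest one with exterior value $-K$,
in a cube of volume $N$. As the cube grows they converge monotonically to
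functions $v^+\ge v^-$. Next we show that the difference $F$ of the two minimal
energies in the cube satisfies $|F|\le C\sqrt N$. Finally we consider the
polynomial
$$
p(t)=\E\Big[F\prod_z(1+t\om_z)\Big],
$$
where the $\om_z$ are the $N$ values of the field in the cube. For small $t$ the
product is a probability density, so $|p(t)|\le C\sqrt N$. On the other hand,
for any fixed $R$ we have $p'\ge (\theta m-o(1))N$ on $[0,R/\sqrt N]$, with a
constant $m\ge0$ which vanishes only if $v^+=v^-$. Thus $\theta mR\le2C$ for
every $R$, and $v^+=v^-$. All other minimizers are squeezed between the extremal
ones.

To our knowledge the only earlier proof is the one in \cite{DO}. Like that of
its local counterpart \cite{DO2}, it follows Aizenman and Wehr \cite{AW}. A
conditional expectation of the energy difference of two infinite volume states
is shown to satisfy a martingale central limit theorem, which requires
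convergence of the conditional variances and a Lindeberg condition. We need none
of this. We also dispense with the strong maximum principle, the second limit
$K\to\infty$, the separate proof of an $L^\infty$ bound uniform in $K$, and the
two gluing constructions used in \cite{DO} to pass minimality to the limit. No
lemma of \cite{DO,DO2} is assumed. We quote only the compact embedding of $H^s$
and the interior H\"older estimate for the linear equation $(-\Delta)^su=f$;
results of both kinds are quoted in \cite{DO} as well.

Several ideas come from earlier work. Truncation, extremal minimizers and the
comparison of $u,w$ with $u\vee w,u\wedge w$ are standard and appear in
\cite{DO}; see also \cite{PSV}. The closest relative of our last step is the
short uniqueness proof of Aizenman and Peled \cite[Corollary 3.3]{AP} for the
ground state of the Ising model in a Gaussian field. From it we take the use of
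finite volume energies, and the lower bound on their derivative by an ergodic
average of $v^+-v^-$. That proof shifts the field by a constant and uses the
independence of orthogonal Gaussian components. Here the law is compactly
supported and its density has no regularity, so we tilt the law instead of
shifting it. Such a substitution is familiar for disordered polymers
\cite{GT,CH}. Perturbations of size $N^{-1/2}$ of a product measure underlie
Chatterjee's method for lower bounds on fluctuations \cite{C}, and the
computation of $p'$ is a form of the Margulis--Russo formula \cite{R}.

\section{Notations and Results}

Throughout, $\La$ is a bounded open subset of $\R^d$, $|\La|$ is its volume and
$\La^c=\R^d\setminus\La$. We set $\La_n=(-\frac n2,\frac n2)^d$ and
$Q(z)=z+[-\frac12,\frac12)^d$ for $z\in\Z^d$. The symbols $\wedge$ and $\vee$
stand for minimum and maximum. We write $C^\beta$ for $C^{0,\beta}$ if
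$0<\beta\le1$ and for $C^{1,\beta-1}$ if $1<\beta<2$. Constants $C$ may change
from line to line, but never depend on $n$ or $\om$.

\subsection{The disorder}
Let $\mu$ be a symmetric, compactly supported, absolutely continuous probability
measure on $\R$ with variance $1$, and let $A$ be the largest point of its
support. We equip $\Om=[-A,A]^{\Z^d}$ with the product topology, the Borel
$\sigma$-algebra and the measure $\Pr=\mu^{\otimes\Z^d}$, with expectation $\E$.
The field is
$$
g_1(x,\om)=\om_z\qquad\text{for }x\in Q(z).
$$
Almost surely its supremum norm, called $\|g\|_\infty$ in \cite{DO}, equals $A$.
Translations act by $(T_y\om)_z=\om_{z+y}$. We denote by $\om^{z,a}$ the
configuration obtained from $\om$ by replacing $\om_z$ with $a\in[-A,A]$.

\subsection{The double well potential}
As in \cite{DO}, the function $W\in C^2(\R)$ is even and nonnegative, vanishes
exactly at $\pm1$, and decreases strictly on $[0,1]$. For some $\delta_0,C_0>0$,
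\begin{equation}\label{W}
W(t)=\frac{(t-1)^2}{2C_0}\qquad\text{for }t>1-\delta_0 .
\end{equation}
We fix $\theta>0$ and put $K_0=1+C_0\theta A$.

\subsection{The functional}
For $u\in L^\infty(\R^d)$, formulas \eqref{G} and \eqref{semi} define
$G_1(u,\om,\La)\in(-\infty,+\infty]$. We omit $\om$ or $\La$ when they are
fixed.

\begin{defin}[The minimizers]
Let $\om\in\Om$ and $u,v_0\in L^\infty(\R^d)$.
\begin{enumerate}
\item $u$ is a minimizer in $\La$ if $G_1(u,\om,\La)<\infty$ and
$G_1(u,\om,\La)\le G_1(w,\om,\La)$ for all $w\in L^\infty(\R^d)$ with $w=u$ on
$\La^c$.
\item $u$ is a $v_0$-minimizer in $\La$ if, in addition, $u=v_0$ on $\La^c$.
\item $u$ is a minimizer under compact perturbations if it is a minimizer in
every $\La$.
\end{enumerate}
\end{defin}

In \cite{DO} minimizers are also required to lie in $H^s_{\rm loc}(\R^d)$. Then
so does every competitor of finite energy, so those minimizers are covered by
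our definition.

\begin{defin}[Translation covariant states]
A function $v:\R^d\times\Om\to\R$ is translation covariant if
$v(x+y,\om)=v(x,T_y\om)$ for all $x\in\R^d$ and $y\in\Z^d$.\footnote{This is the
relation satisfied by $g_1$ itself. In \cite{DO} it is written with $T_{-y}$,
which corresponds to the opposite sign convention for the shift.}
\end{defin}

We prove the following statement. It consists of \cite[Theorem 2.7]{DO} and, as
the last item, the consequence announced in the abstract of that paper.

\begin{thm}\label{main}
Let $d=2$ and $s\in(\frac12,1)$, or $d=1$ and $s\in[\frac14,1)$, and let
$\theta>0$. There are a measurable function $u^*:\R^d\times\Om\to\R$ and an event
$\Om_0$ of probability one with the following property. For every $\om\in\Om_0$,
every $v_0\in L^\infty(\R^d)$ and every choice of $v_0$-minimizers $u_n^*$ in
$\La_n$,
\begin{equation}\label{conv}
\lim_{n\to\infty}u_n^*(x,\om)=u^*(x,\om)\qquad\text{locally uniformly in }x.
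\end{equation}
Moreover:
\begin{itemize}
\item $u^*$ is translation covariant;
\item $\|u^*(\cdot,\om)\|_\infty\le1+C_0\theta A$;
\item $u^*(\cdot,\om)\in C^{0,\alpha}_{\rm loc}(\R^d)$ for all $\alpha<2s$ if
$2s\le1$, and $u^*(\cdot,\om)\in C^{1,\alpha}_{\rm loc}(\R^d)$ for all
$\alpha<2s-1$ if $2s>1$;
\item $\E[u^*(x,\cdot)]=0$ for all $x\in\R^d$;
\item for $\om\in\Om_0$, $u^*(\cdot,\om)$ is the unique minimizer under compact
perturbations.
\end{itemize}
\end{thm}

Other domains, stronger norms and more general laws $\mu$ are discussed in
Remarks \ref{domains} and \ref{atoms}.

\section{Finite volume Minimizers}

In this section $d\ge1$, $s\in(0,1)$ and $\om\in\Om$ are arbitrary, and
$K\ge K_0$ is fixed. We shall often use that a minimizer in $\La$ is a minimizer
in every open $\La'\subset\La$. This holds because the terms of $G_1(u,\La)$
which are absent from $G_1(u,\La')$ involve only the values of $u$ outside
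$\La'$.

\begin{lem}\label{trunc}
Let $u\in L^\infty(\R^d)$ satisfy $G_1(u,\La)<\infty$ and $|u|\le K$ on $\La^c$,
and let $\bar u=(u\wedge K)\vee(-K)$. Then $G_1(\bar u,\La)<G_1(u,\La)$ unless
$\|u\|_\infty\le K$. In particular, a $v_0$-minimizer with $\|v_0\|_\infty\le K$
is bounded by $K$.
\end{lem}

\begin{proof}
Truncation is $1$-Lipschitz, so $[\bar u]_\La\le[u]_\La$. By \eqref{W}, for
$|a|\le A$ the function $t\mapsto W(t)-\theta at$ increases strictly on
$[K_0,\infty)$ and decreases strictly on $(-\infty,-K_0]$. Hence truncation
strictly lowers the local integrand wherever $|u|>K$.
\end{proof}

\begin{lem}\label{reg}
A minimizer $u$ in $\La$ with $\|u\|_\infty\le K$ has a representative which is
continuous in $\La$. If $B_1(x)\subset\La$ and $0<\beta<2s$, then
$\|u\|_{C^\beta(B_{1/2}(x))}\le C$, with $C$ independent of $u$, $x$, $\La$ and
$\om$.
\end{lem}

\begin{proof}
Differentiating $G_1(u+t\varphi,\La)$ at $t=0$, for $\varphi\in C_c^\infty(\La)$,
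gives
$$
4(-\Delta)^su=\theta g_1-W'(u)\qquad\text{in }\La
$$
in the sense of distributions, with the normalization of the Appendix. The right
side is bounded by $\theta A+\max_{[-K,K]}|W'|$. Proposition \ref{RS} gives the
estimate and, after rescaling to small balls, continuity in all of $\La$.
\end{proof}

We always use this representative. Next we construct a minimizer which lies
above all minimizers bounded by $K$.

\begin{lem}[The maximal minimizer]\label{max}
Let $\La$ be an open cube. For each $\om$ there is a unique $K$-minimizer
$u_\La^+(\cdot,\om)$ in $\La$ such that $w\le u^+_\La(\cdot,\om)$ for every
minimizer $w$ in $\La$ with $\|w\|_\infty\le K$. It is measurable in $(x,\om)$.
Its energy $e^+_\La(\om)$ is a Lipschitz function of finitely many $\om_z$.
\end{lem}

\begin{proof}
\emph{Step 1: compactness.} Let $X=\{u:\|u\|_\infty\le K,\ u=K\text{ on }\La^c\}$
and $e^+_\La(\om)=\inf_XG_1(\cdot,\om)$. This number is finite, and by Lemma
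\ref{trunc} the $K$-minimizers are exactly the elements of $X$ which attain it.
For $u\in X$, replacing $\om$ by $\om'$ changes the energy by at most
$\theta K\sum|\om_z-\om_z'|$, the sum being over the cells which meet $\La$. So
$e^+_\La$ is Lipschitz. Moreover:
\begin{itemize}
\item[($*$)] if $\om^j\to\om$, $u_j\in X$ and
$G_1(u_j,\om^j)-e_\La^+(\om^j)\to0$, then a subsequence of $(u_j)$ converges
a.e.\ to a $K$-minimizer for $\om$.
\end{itemize}
Indeed $G_1(u_j,\om)\to e_\La^+(\om)$, so $[u_j]_\La$ is bounded. Proposition
\ref{compact} gives an a.e.\ convergent subsequence, and its limit is minimal by
Fatou's lemma and bounded convergence.

\emph{Step 2: comparison.} By $(*)$ with $\om^j=\om$, there exist
$K$-minimizers, and among them one, $u$, for which $\int_\La u$ is largest. Let
$w$ be as in the statement. For real $a,a',b,b'$,
$$
(a\vee b-a'\vee b')^2+(a\wedge b-a'\wedge b')^2\le(a-a')^2+(b-b')^2,
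$$
since the left side minus the right side equals $0\wedge2(a-b)(a'-b')$. The sum
of the local terms is the same for the pairs $u,w$ and $u\vee w,u\wedge w$.
Therefore
$$
G_1(u\vee w)+G_1(u\wedge w)\le G_1(u)+G_1(w).
$$
As $u\wedge w=w$ on $\La^c$, we have $G_1(u\wedge w)\ge G_1(w)$. Hence
$u\vee w\in X$ is a $K$-minimizer, and the choice of $u$ forces $u\vee w=u$. We
set $u_\La^+=u$. Two $K$-minimizers with this property dominate each other, so
they coincide.

\emph{Step 3: measurability.} Let $B\subset\La$ be a ball. By $(*)$ and Step 2,
$\om\mapsto\int_Bu_\La^+(x,\om)\dd x$ is upper semicontinuous. Shrinking $B$ to
a point shows that $u_\La^+(x,\cdot)$ is measurable for $x\in\La$. Continuity in
$x\in\La$ gives joint measurability.
\end{proof}

Since $G_1(-u,-\om,\La)=G_1(u,\om,\La)$, the function
$u_\La^-(x,\om):=-u_\La^+(x,-\om)$ is a $(-K)$-minimizer, with energy
$e^-_\La(\om)=e_\La^+(-\om)$, and
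\begin{equation}\label{squeeze}
u_\La^-\le w\le u_\La^+\qquad
\text{for every minimizer $w$ in $\La$ with }\|w\|_\infty\le K.
\end{equation}
For $\La=\La_n$ we write $u_n^\pm$ and $e_n^\pm$.

\section{Infinite volume covariant states}

We keep $K\ge K_0$ fixed until the proof of Theorem \ref{main} at the end of the
section. Constants may depend on $K$.

\begin{thm}[Infinite volume states]\label{states}
For every $\om\in\Om$ there are functions $v^\pm(\cdot,\om)$ such that
$u_n^\pm\to v^\pm$ locally uniformly and
\begin{equation}\label{order}
-K\le u_n^-\le v^-\le v^+\le u_n^+\le K\qquad\text{for all }n.
\end{equation}
They are measurable and translation covariant, and $v^-(x,\om)=-v^+(x,-\om)$.
They belong to $C^\beta_{\rm loc}(\R^d)$ for all $\beta<2s$ and are minimizers
under compact perturbations.
\end{thm}

\begin{proof}
If $\La\subset\La'$ are open cubes, then $u_{\La'}^\pm$ are minimizers in both
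cubes, so \eqref{squeeze} gives $u_\La^-\le u_{\La'}^-\le u_{\La'}^+\le u_\La^+$.
Hence the monotone limits $v^\pm$ exist and satisfy \eqref{order}. They inherit
measurability and the symmetry. Lemma \ref{reg} and the Arzel\`a--Ascoli theorem
give local uniform convergence and regularity.

Every cube lies in some $\La_n$, so $v^+=\inf_\La u_\La^+$ and
$v^-=\sup_\La u^-_\La$, where $\La$ runs over all open cubes. The uniqueness in
Lemma \ref{max} gives $u^\pm_{\La+y}(x+y,\om)=u_\La^\pm(x,T_y\om)$ for
$y\in\Z^d$, and covariance follows. Minimality is Lemma \ref{limit}.
\end{proof}

From now on $d$ and $s$ are as in Theorem \ref{main}. We compare the two
exterior values through
$$
F_n(\om)=e_n^-(\om)-e_n^+(\om).
$$

\begin{lem}\label{bound}
For all $n$ and $\om$ we have $|F_n(\om)|\le C_1n^{d/2}$, with $C_1$ independent
of $n$ and $\om$.
\end{lem}

\begin{proof}
Let $\psi_n(x)=1\wedge{\rm dist}(x,\La_n^c)$ and
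$w=u_n^+\wedge\big(K(2\psi_n-1)\big)$. Then $w=-K$ on $\La_n^c$. Inside $\La_n$
we have $w=u_n^+$ except in the layer $\{0<\psi_n<1\}$, whose volume is at most
$2dn^{d-1}$. An increment of the minimum of two functions is bounded in absolute
value by the larger of their two absolute increments. Thus
$$
e_n^-\le G_1(w,\La_n)\le e_n^++4K^2[\psi_n]_{\La_n}^2
+2dn^{d-1}\Big(\max_{[-K,K]}W+2\theta AK\Big).
$$
Lemma \ref{cutoff} and $d-1\le d/2$ give $F_n\le C_1n^{d/2}$. Finally,
$F_n(-\om)=-F_n(\om)$.
\end{proof}

Next we bound from below the covariance of $F_n$ with a single value of the
field. Set
\begin{gather*}
D(\om)=\int_{Q(0)}(v^+-v^-)(x,\om)\dd x,\qquad
\tau(a)=\int_{(a,A]}b\,\mu({\rm d}b),\\
Y(\om)=\int_{-A}^A\tau(a)D(\om^{0,a})\dd a .
\end{gather*}
The weight $\tau$ is the one in the classical covariance identity of Hoeffding
and Stein. It is strictly positive on $(-A,A)$. For $a\ge0$ this holds because
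$A$ is in the support of $\mu$, and for $a<0$ because
$\tau(a)=-\int_{[-A,a]}b\,\mu({\rm d}b)$ and $-A$ is in the support. The
function $Y$ is bounded and nonnegative, and does not depend on $\om_0$.

For odd $n$ let $V_n=\La_n\cap\Z^d$. Up to a null set, $\La_n$ is the union of
the $n^d$ cells $Q(z)$, $z\in V_n$.

\begin{lem}\label{site}
For odd $n$, $z\in V_n$ and $\om\in\Om$,
$$
\int b\,F_n(\om^{z,b})\,\mu({\rm d}b)\ge\theta\,Y(T_z\om).
$$
\end{lem}

\begin{proof}
Using $u_n^\pm(\cdot,\om^{z,a})$ as a competitor for the field $\om^{z,b}$, we
get
\begin{equation}\label{tangent}
e_n^\pm(\om^{z,b})\le e_n^\pm(\om^{z,a})
-\theta(b-a)\int_{Q(z)}u_n^\pm(x,\om^{z,a})\dd x,\qquad a,b\in[-A,A].
\end{equation}
This identifies the derivative of the Lipschitz function
$a\mapsto e_n^\pm(\om^{z,a})$ at every point of $(-A,A)$ where it exists. So
$f(a)=F_n(\om^{z,a})$ is Lipschitz and, for almost every $a$,
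$$
f'(a)=\theta\int_{Q(z)}(u_n^+-u_n^-)(x,\om^{z,a})\dd x
\ge\theta D\big((T_z\om)^{0,a}\big),
$$
by \eqref{order} and covariance. Write $f(b)=f(-A)+\int_{-A}^bf'(a)\dd a$. Since
$\mu$ is centered, Fubini's theorem gives
$\int bf(b)\,\mu({\rm d}b)=\int_{-A}^A\tau(a)f'(a)\dd a\ge\theta Y(T_z\om)$.
\end{proof}

\begin{thm}\label{equal}
Almost surely, $v^+(x,\om)=v^-(x,\om)$ for all $x\in\R^d$.
\end{thm}

\begin{proof}
Let $n$ be odd, and put $N=n^d$, $m=\E[Y]$ and
$\bar Y_n=N^{-1}\sum_{z\in V_n}Y\circ T_z$. By the mean ergodic theorem,
$$
\varepsilon_n:=\|\bar Y_n-m\|_{L^2(\Pr)}\longrightarrow0 .
$$
(For a function of finitely many coordinates the variance of such an average is
$O(1/N)$, and these functions are dense in $L^2(\Pr)$.) For $0\le t\le1/A$ define
$$
L_t=\prod_{z\in V_n}(1+t\om_z),\qquad p(t)=\E[F_nL_t].
$$
We have $L_t\ge0$, $\E[L_t]=1$ and $\E[L_t^2]=(1+t^2)^N\le e^{Nt^2}$. In
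particular, Lemma \ref{bound} gives
\begin{equation}\label{p}
|p(t)|\le C_1\sqrt N .
\end{equation}
We differentiate the product, integrate first over $\om_z$ in the term of index
$z$, and apply Lemma \ref{site}:
\begin{align*}
p'(t)&=\sum_{z\in V_n}\E\Big[\om_zF_n\prod_{y\in V_n\setminus\{z\}}(1+t\om_y)\Big]\\
&\ge\theta\sum_{z\in V_n}\E\Big[(Y\circ T_z)\prod_{y\in V_n\setminus\{z\}}(1+t\om_y)\Big]
=\theta N\,\E[\bar Y_nL_t].
\end{align*}
In the last equality we restored the factor $1+t\om_z$. This is allowed because
it has mean one and $Y\circ T_z$ does not depend on $\om_z$. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{dp}
p'(t)\ge\theta N\big(m-\varepsilon_ne^{Nt^2/2}\big).
\end{equation}
Fix $R>0$ and take $n$ so large that $R/\sqrt N\le1/A$. Integrating \eqref{dp}
over $[0,R/\sqrt N]$ and using \eqref{p}, we find
$$
2C_1\ge\theta R\big(m-\varepsilon_ne^{R^2/2}\big).
$$
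Letting first $n\to\infty$ and then $R\to\infty$ gives $m=0$.

Thus $Y=0$ almost surely. Since $\tau>0$ and $D\ge0$, for almost every $\om$ we
have
\begin{equation}\label{ae}
D(\om^{0,a})=0\qquad\text{for Lebesgue almost every }a\in[-A,A].
\end{equation}
By absolute continuity the same holds for $\mu$-almost every $a$, so
$\E[D]=\E\int D(\om^{0,a})\,\mu({\rm d}a)=0$. The function $v^+-v^-$ is
continuous and nonnegative, so almost surely it vanishes on $Q(0)$. By
covariance, almost surely it vanishes on every cell.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
We now display the dependence on $K$, and define $u^*=v^{+,K_0}$. By Theorem
\ref{states}, $u^*$ is measurable, covariant and bounded by
$K_0=1+C_0\theta A$. It has the stated regularity and is a minimizer under
compact perturbations. By Theorem \ref{equal} and the symmetry of $\Pr$,
$$
\E[v^{+,K_0}(x,\cdot)]=\E[v^{-,K_0}(x,\cdot)]=-\E[v^{+,K_0}(x,\cdot)],
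$$
so $\E[u^*(x,\cdot)]=0$.

Let $\Om_0$ be the event that $v^{+,K}=v^{-,K}$ for all
$K\in\{K_0,K_0+1,\dots\}$. It has probability one. Fix $\om\in\Om_0$ and such a
$K$, and let $w_n$ be any minimizers in $\La_n$ with $\|w_n\|_\infty\le K$. By
\eqref{squeeze}, $u_n^{-,K}\le w_n\le u_n^{+,K}$, so $w_n\to v^{+,K}$ locally
uniformly. The choice $w_n=u_n^{+,K_0}$ shows that $v^{+,K}=u^*$. Hence every
uniformly bounded sequence of minimizers in $\La_n$ converges locally uniformly
to $u^*$.

By Lemma \ref{trunc} this applies to $w_n=u_n^*$, which proves \eqref{conv}. It
also applies to the constant sequence $w_n=w$ when $w$ is a minimizer under
compact perturbations, which proves $w=u^*$.
\end{proof}

\begin{rem}\label{domains}
The cubes in \eqref{conv} may be replaced by any bounded open sets $U_j$ which
eventually contain each compact set. Indeed, for $K\ge K_0\vee\|v_0\|_\infty$
and fixed $n$, a $v_0$-minimizer in $U_j$ lies between $u_n^{-,K}$ and
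$u_n^{+,K}$ once $\La_n\subset U_j$. By Lemma \ref{reg} and the Arzel\`a--Ascoli
theorem, the convergence also holds in $C^\beta_{\rm loc}(\R^d)$ for every
$\beta<2s$.
\end{rem}

\begin{rem}\label{atoms}
Absolute continuity of $\mu$ was used only after \eqref{ae}, and it suffices to
assume that $\mu$ has no atoms. Adding \eqref{tangent} to the same inequality
with $a$ and $b$ exchanged, and letting $n\to\infty$, shows that both functions
$a\mapsto\int_{Q(0)}v^\pm(x,\om^{0,a})\dd x$ are nondecreasing. The exceptional
set in \eqref{ae} can then contain only their discontinuity points and $\pm A$,
so it is countable.
\end{rem}

\section{Technical Lemmas}

Two elementary facts were postponed. The first accounts for the range of $s$ in
Theorem \ref{main}.

\begin{lem}\label{cutoff}
Let $d,s$ be as in Theorem \ref{main} and
$\psi_n(x)=1\wedge{\rm dist}(x,\La_n^c)$. Then $[\psi_n]^2_{\La_n}\le Cn^{d/2}$.
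\end{lem}

\begin{proof}
Put $\delta_h=\psi_n(\cdot+h)-\psi_n$, so that $\|\delta_h\|_\infty\le|h|\wedge1$.
From $\|\nabla\psi_n\|_{L^1}\le2dn^{d-1}$ and $\|\psi_n\|_{L^1}\le n^d$ we get
$\|\delta_h\|_{L^1}\le2dn^{d-1}(|h|\wedge n)$. Therefore
$$
[\psi_n]_{\La_n}^2=\int_{\R^d}\frac{\|\delta_h\|_{L^2}^2}{|h|^{d+2s}}\dd h
\le Cn^{d-1}\Big(\int_0^1r^{1-2s}\dd r
+\int_1^\infty\frac{r\wedge n}{r^{1+2s}}\dd r\Big).
$$
The first integral in the bracket is finite because $s<1$. If $d=2$ and
$s>\frac12$, the second is at most $1/(2s-1)$. If $d=1$ and $s\ge\frac14$, it is
at most $\int_1^\infty(r\wedge n)r^{-3/2}\dd r\le4\sqrt n$.
\end{proof}

The second is needed only for the last item of Theorem \ref{main}. As in
\cite[Proposition 5.2]{DO}, the point is that minimizers are H\"older continuous
with an exponent larger than $s$.

\begin{lem}\label{limit}
Let $w_n$ be minimizers in $\La_n$, for a fixed $\om$, with $|w_n|\le K$ and
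$w_n\to v$ pointwise. Then $v$ is a minimizer under compact perturbations.
\end{lem}

\begin{proof}
Fix $\La$ and $\beta\in(s,1\wedge2s)$. By Lemma \ref{reg}, for large $n$,
$$
|w_n(x)-w_n(y)|\le C\big(1\wedge|x-y|^\beta\big),\qquad x\in\La,\ y\in\R^d,
$$
and the same holds for $v$. The square of the right side is integrable against
$|x-y|^{-d-2s}$ on $\La\times\R^d$. Hence $[v]_\La<\infty$, and
$[w_n-v]_\La\to0$ by dominated convergence. Let $w$ be bounded, with $w=v$ on
$\La^c$ and $[w]_\La<\infty$. For large $n$ we have
$G_1(w_n,\La)\le G_1(w+w_n-v,\La)$, and in the limit $G_1(v,\La)\le G_1(w,\La)$.
\end{proof}

\section{Appendix}

We state the two results taken from the literature. The first is the case
$p=q=2$ of \cite[Theorem 7.1]{DPV}, for a cube.

\begin{prop}\label{compact}
Let $\La$ be an open cube and $s\in(0,1)$. A bounded subset of $L^2(\La)$ on
which $\int_\La\int_\La|u(x)-u(y)|^2|x-y|^{-d-2s}\dd x\dd y$ is bounded is
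relatively compact in $L^2(\La)$.
\end{prop}

The second is contained in \cite[Theorem 1.1(a)]{RS}. We normalize the
fractional Laplacian by
$$
(-\Delta)^s\varphi(x)={\rm p.v.}\int_{\R^d}
\frac{\varphi(x)-\varphi(y)}{|x-y|^{d+2s}}\dd y .
$$

\begin{prop}\label{RS}
Let $s\in(0,1)$, $u\in L^\infty(\R^d)$ and $f\in L^\infty(B_1)$. Suppose that
$\int u\,(-\Delta)^s\varphi=\int f\varphi$ for all $\varphi\in C_c^\infty(B_1)$.
Then for every $\beta\in(0,2s)$,
$$
\|u\|_{C^\beta(B_{1/2})}\le
C(d,s,\beta)\big(\|u\|_{L^\infty(\R^d)}+\|f\|_{L^\infty(B_1)}\big).
$$
\end{prop}

\end{document}
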